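\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\newcommand{\mb}{\mathbb}
\newcommand{\mf}{\mathfrak}
\newcommand{\ms}{\mathsf}
\newcommand{\mc}{\mathcal}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\vf}{\varphi}
\newcommand{\La}{\Lambda}
\newcommand{\Si}{\Sigma}
\newcommand{\Up}{\Upsilon}
\newcommand{\red}{\mathrm{red}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}

\begin{document}

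\title[Solvable spherical subgroups]{Solvable spherical subgroups\\ in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, up to conjugation, the smooth solvable spherical subgroups of a connected reductive group over an algebraically closed field of any characteristic~$p$. For $p\ne2$ we classify all solvable spherical subgroup schemes. If $p\ge5$, the identity component of such a subgroup scheme lies in a Borel subgroup; for $p=3$ we determine all exceptions. For $p=2$ the non-smooth ones can vary in continuous families.
\end{abstract}

\maketitle
\sloppy

\section{Introduction}

\subsection{}
Let $G$ be a connected reductive group over an algebraically closed field $k$ of characteristic $p\ge0$. In this paper a \emph{subgroup} is a closed subgroup scheme, possibly disconnected or non-reduced. A subgroup $H\subset G$ is \emph{spherical} if a Borel subgroup of $G$ has a dense orbit in~$G/H$.

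Over $\mb C$, solvable spherical subgroups are completely known. Luna \cite{Lu} described the wonderful subgroups of a Borel subgroup by means of toric varieties. Avdeev \cite{Av1} classified all connected solvable spherical subgroups through their Lie algebras, and then treated the disconnected ones by computing normalizers \cite{Av2}. In \cite{Av3} he gave a full account of Luna's method and related both approaches to the general classification of complex spherical subgroups.

For $p>0$ there are classifications of the subgroups of $\SL_2$ \cite{Kn1}, of spherical varieties of rank one \cite{Kn3}, of connected reductive spherical subgroups \cite{KR1,KR2}, and, for $p>2$, of horospherical subgroups \cite{MT}. As far as we know, the solvable case has remained open, even for smooth connected subgroups and large~$p$. The answer cannot be the same as over~$\mb C$: Knop \cite[\S\,2]{Kn2} observed that Frobenius twists produce infinitely many classes of self-normalizing solvable spherical subgroups of~$\SL_3$. Moreover, a smooth connected subgroup is no longer determined by its Lie algebra.

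Our main result is Theorem~\ref{main}. It classifies by explicit combinatorial data, up to conjugation in~$G$,
\begin{itemize}
\item all smooth solvable spherical subgroups, for every $p$;
\item all solvable spherical subgroups, smooth or not, for $p\ne2$.
\end{itemize}
For $p=2$ it also covers the non-smooth subgroups whose identity component lies in a Borel subgroup. We do not classify the remaining non-smooth subgroups for $p=2$. We show that their conjugacy classes have moduli, so that discrete data cannot describe them.

\subsection{}
The following notation is used throughout:

$\mc P=\{1,p,p^2,\ldots\}$ if $p>0$, and $\mc P=\{1\}$ if $p=0$;

$B=TU$ and $B^-=TU^-$ are opposite Borel subgroups with common maximal torus $T$ and unipotent radicals $U$, $U^-$;

$\mf X(T)\supset\Delta\supset\Delta_+\supset\Pi$ are the characters, roots, positive roots, and simple roots;

$n_{\al\be}=-\langle\be,\al^\vee\rangle$ for distinct $\al,\be\in\Pi$;

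$u_\ga\colon\mb G_a\to U_\ga$, $\ga\in\Delta$, are Chevalley parametrizations of the root subgroups, $e_\ga=du_\ga(1)$, and $h_\ga=[e_\ga,e_{-\ga}]=d\ga^\vee(1)$;

$w_\al$ is the image of $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ under the homomorphism $\SL_2\to G$ attached to $\al\in\Pi$;

$\xi_\al\colon U\to\mb G_a$, $\al\in\Pi$, is the homomorphism that sends $u_\al(s)$ to $s$ and kills the other root subgroups;

$P_I=L_IQ_I\supset B$ is the parabolic subgroup with unipotent radical $Q_I$ and Levi subgroup $L_I\supset T$ having simple roots $I\subset\Pi$.

A subgroup $H\subset B$ is \emph{standardly embedded} if $H=(H\cap T)(H\cap U)$.

\subsection{}
The paper is arranged as follows.

In \S\,\ref{s_unique} we attach to a spherical subgroup $H\subset B$ an \emph{admissible triple}, which determines it up to conjugation in~$B$ (Theorem~\ref{unique}). The idea of viewing $B/H$ as a toric variety on which the simple root subgroups act through Demazure roots is Luna's \cite{Lu}, see \cite{Av3}. For $p=0$ our axioms amount to those of his admissible maps. For $p>0$ they involve powers of $p$, and for $p=2,3$ also certain fractions.

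In \S\,\ref{s_exist} we realize every admissible triple (Theorem~\ref{exist}). Relations in the Lie algebra do not suffice to define an action of $U$, so we build the action from cocycles with values in Weyl modules. We also determine when the resulting subgroup is connected and when it is smooth.

In \S\,\ref{s_conj} we give a complete invariant for conjugacy in $G$ (Theorem~\ref{conj}) and compute normalizers (Theorem~\ref{norm}). The proofs combine the elementary transformations of \cite{Av1} with colors. For $p=0$ the invariant is a special case of Losev's \cite{Lo}. For $p>0$ we obtain, among subgroups of $B$, the uniqueness that Knop \cite{Kn2} hoped for when $p\ne2,3$.

In \S\,\ref{s_all} we treat connected solvable subgroups that need not lie in a Borel subgroup (Theorem~\ref{odd}) and deduce the main theorem. Examples are given in~\S\,\ref{s_ex}. The classifications over $\mb C$ are not used in the proofs.

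\subsection{Conventions and standard facts}\label{facts}
Lie algebras are denoted by German letters, and conjugation means conjugation by $k$-points. The reduced subgroup and the identity component of $H$ are $H_\red$ and~$H^0$. Simple roots are \emph{adjacent} if they are joined in the Dynkin diagram, and $\Supp\ga$ is the set of simple roots occurring in $\ga\in\Delta_+$.

For $p>0$, subgroups of the first Frobenius kernel $G_1$ correspond bijectively to restricted subalgebras of~$\mf g$.

For a cocharacter $\theta$ of $T$, let $P(\theta)$ be the parabolic subgroup with roots $\{\ga\mid\langle\ga,\theta\rangle\ge0\}$ and $Q(\theta)$ its unipotent radical. Let $M$ be a subgroup containing the image of~$\theta$. Then $M\cap Q(-\theta)$ is connected, and the multiplication
\begin{equation}\label{dyn}
(M\cap Q(-\theta))\times(M\cap P(\theta))\to M
\end{equation}
is an open immersion \cite[Proposition~2.1.8]{CGP}. In particular, $\mf m\subset\mf p(\theta)$ implies $M^0\subset P(\theta)$.

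\begin{lemma}\label{gen}
The group $U$ is generated by the $U_\al$, $\al\in\Pi$, and the $U$-module $\mf u$ is generated by the $e_\al$, $\al\in\Pi$. Consequently $Q_I$ is generated by the $(U\cap L_I)$-conjugates of the $U_\be$, $\be\in\Pi\setminus I$.
\end{lemma}

\begin{proof}
Let $\ga\in\Delta_+\setminus\Pi$. Choose $\al\in\Pi$ with $\ga-\al\in\Delta_+$, and let $\ga_0=\ga-i\al$ be the first root of the $\al$-string through~$\ga$. By Chevalley's formulas, the commutator of $u_\al(s)$ and $u_{\ga_0}(s')$ has the factor $u_\ga(\pm s^is')$, and $\Ad(u_\al(s))e_{\ga_0}$ has the term $\pm s^ie_\ga$. The subgroup and the submodule in question are $T$-stable, so induction on the height applies.
\end{proof}

\section{Admissible triples and the uniqueness theorem}\label{s_unique}

\subsection{}
We begin with the combinatorial data. For distinct $\al,\be\in\Pi$ let $E(\al,\be)$ consist of the integers $0,1,\ldots,n_{\al\be}$ together with
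\[
\tfrac12\ \text{ if $p=2$ and $n_{\be\al}\ge2$};\qquad
\tfrac13,\ \tfrac23\ \text{ if $p=3$ and $n_{\be\al}=3$}.
\]
Thus $E(\al,\be)\subset[0,n_{\al\be}]$, and fractions occur only when $\al$ is long and $\be$ is an adjacent short root.

\begin{dfn}
Let $\La\subset\mf X(T)$ be a sublattice, $\Si\subset\Pi$ a subset, and $\rho=(\rho_\al)_{\al\in\Si}$ a family in $\Hom(\La,\mb Z)$. The triple $\Up=(\La,\Si,\rho)$ is \emph{admissible} if for all $\al,\be\in\Si$:

(A1) there is $q_\al\in\mc P$ with $q_\al\al\in\La$ and $\rho_\al(q_\al\al)=1$;

(A2) if $\rho_\al\ne\rho_\be$, then $d_{\al\be}:=-q_\al\rho_\al(\be)$ belongs to $E(\al,\be)$;

(A3) if $\rho_\al\ne\rho_\be$, then $d_{\al\be}d_{\be\al}=0$.
\end{dfn}

Linear forms on $\La$ are extended to $\La\otimes\mb Q$. The element $q_\al\al$ is primitive in $\La$, so $q_\al$ depends only on $\La$ and~$\al$. Let $\nu_1,\ldots,\nu_r$ be the distinct forms among the~$\rho_\al$. We call the sets $\Si_i=\{\al\mid\rho_\al=\nu_i\}$ the \emph{classes} of~$\Up$. Put
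\[
\La_0=\bigcap_i\Ker\nu_i\subset\La,\qquad S=\bigcap_{\la\in\La_0}\Ker\la\subset T,
\]
so that $S$ is diagonalizable with character group $\mf X(T)/\La_0$.

\begin{lemma}\label{order}
Let $\Up$ be admissible.

\textup{(a)} The classes can be numbered so that $\nu_i(\be)=0$ whenever $\be\in\Si_j$ and $i>j$.

\textup{(b)} The map $(\nu_1,\ldots,\nu_r)\colon\La\to\mb Z^r$ is surjective, and $\La=\La_0+\sum_{\al\in\Si}\mb Zq_\al\al$.

\textup{(c)} Let $I$ be a union of classes, possibly empty, with $\rho_\ga(\al)=0$ for $\al\in I$, $\ga\in\Si\setminus I$. Then $S$ has a cocharacter that is zero on $I$ and positive on $\Si\setminus I$.
\end{lemma}

\begin{proof}
Draw an arrow $i\to j$ if $\nu_i(\be)<0$ for some $\be\in\Si_j$. By (A2), such a root $\be$ is adjacent to every root of~$\Si_i$. The roots $\be$ attached to the arrows of an oriented cycle would contradict (A3) if the cycle has length two, and would form a cycle in the Dynkin diagram otherwise. This proves~(a). For any choice of $\be_j\in\Si_j$ the matrix $(\nu_i(q_{\be_j}\be_j))$ is then unitriangular, which gives~(b). For (c), take $\nu=\sum c_i\nu_i$, where $c_i=0$ for $\Si_i\subset I$ and the other $c_i$ are rapidly increasing positive integers. A positive multiple of $\nu$ extends to a cocharacter of $T$, and this cocharacter vanishes on~$\La_0$.
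\end{proof}

The classes of an admissible triple will always be numbered as in~(a).

\subsection{}\label{toric}
Let $\La\subset\mf X(T)$ be a sublattice and $(\nu_1,\ldots,\nu_r)\colon\La\to\mb Z^r$ a surjection with kernel~$\La_0$. These define an affine $T$-variety $X$ by
\[
k[X]=\bigoplus_{\nu_1(\la),\ldots,\nu_r(\la)\ge0}kf_\la,\qquad f_\la f_\mu=f_{\la+\mu},\qquad f_\la(tx)=\la(t)f_\la(x).
\]
For arbitrary $\la\in\La$ we regard $f_\la$ as a rational function. Choose $\la_j\in\La$ with $\nu_i(\la_j)=\de_{ij}$ and put $x_j=f_{\la_j}$. Then $k[X]=k[\La_0][x_1,\ldots,x_r]$.

By the smoothness criterion for affine toric varieties, every smooth affine variety with a dense $T$-orbit has this form. The $\nu_i$ are the valuations of the $T$-stable prime divisors, and the $f_\la$ are normalized to equal $1$ at a chosen point of the dense orbit.

The next lemma is a special case of the description of normalized $\mb G_a$-actions by Demazure roots \cite[\S\,3]{LL}. We include a short proof.

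\begin{lemma}\label{dem}
Suppose that the action of $T$ on $X$ extends to $TU_\be$, where $\be\in\Pi$ and $U_\be$ acts non-trivially. Then there are $j$, $q\in\mc P$, and $c\in k^\times$ such that $q\be\in\La$, $\nu_j(q\be)=1$, $\nu_i(q\be)\le0$ for $i\ne j$, and
\[
f_\la(u_\be(s)x)=f_\la(x)\bigl(1+cs^qf_{-q\be}(x)\bigr)^{\nu_j(\la)}\qquad(\la\in\La).
\]
\end{lemma}

\begin{proof}
For regular $f_\la$, the degree of $f_\la(u_\be(s)x)$ in $s$ is additive in $\la$ and non-negative. Hence it equals $\sum b_i\nu_i(\la)$ with integers $b_i\ge0$. The algebra $k[X]^{U_\be}$ is spanned by the $f_\la$ of degree zero and has transcendence degree $\dim X-1$. So exactly one coefficient $b_j=q$ is non-zero, and $U_\be$ fixes $k[\La_0]$ and all $x_i$ with $i\ne j$.

By $T$-equivariance, $x_j(u_\be(s)x)=\sum_{n=0}^qc_ns^nf_{\la_j-n\be}(x)$. The leading coefficient is $U_\be$-invariant, whence $\nu_j(q\be)=1$. Thus $n\be\notin\La$ for $0<n<q$, and only the terms $n=0,q$ occur. The group law forces $s^q$ to be additive, so $q\in\mc P$. The inequalities express the regularity of $f_{\la_j-q\be}$.
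\end{proof}

\subsection{}
Let $H\subset B$ be a subgroup. The variety $X=B/H$ is smooth, and it is affine because $B$ is connected solvable \cite{Ro}. Since $U^-\times X$ is open in $G/H$, the subgroup $H$ is spherical if and only if $T$ has a dense orbit in~$X$.

Assume this, and write $X$ as in~\S\,\ref{toric}. Let $\Si$ be the set of $\be\in\Pi$ for which $U_\be$ acts non-trivially. For $\be\in\Si$ put $\rho_\be=\nu_j$ and $q_\be=q$, with $j,q$ from Lemma~\ref{dem}. We obtain a triple $\Up(H)=(\La,\Si,\rho)$. Every $\nu_j$ occurs among the $\rho_\be$, since otherwise the divisor $\{x_j=0\}$ would be $B$-stable.

Moving the normalizing point by $t\in T$ multiplies the constant $c$ of Lemma~\ref{dem} by $\be(t)^{-q}$. The simple roots being linearly independent, we can make all these constants equal to~$1$. Then
\begin{equation}\label{act}
f_\la(u_\be(s)x)=f_\la(x)\bigl(1+s^{q_\be}f_{-q_\be\be}(x)\bigr)^{\rho_\be(\la)}\qquad(\be\in\Si).
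\end{equation}
Equivalently, for $\be\in\Si_j$ the element $u_\be(s)$ changes only the coordinate $x_j$, by the rule
\begin{equation}\label{coord}
x_j\mapsto x_j+s^{q_\be}m_\be,\qquad m_\be=f_{\la_j-q_\be\be}=f_{\mu_\be}\prod_{i\ne j}x_i^{a_{i\be}}.
\end{equation}
Here $\mu_\be\in\La_0$ and $a_{i\be}=-\nu_i(q_\be\be)\ge0$. Note that
\begin{equation}\label{da}
d_{\al\be}=a_{i\be}\,q_\al/q_\be\qquad(\al\in\Si_i,\ i\ne j).
\end{equation}

\begin{theorem}[Uniqueness]\label{unique}
For every spherical subgroup $H\subset B$ the triple $\Up(H)$ is admissible, and it determines $H$ up to conjugation in~$B$.
\end{theorem}

\begin{proof}
By \eqref{act} and Lemma~\ref{gen}, the triple determines the $B$-variety $B/H$. This is the second assertion. Condition (A1) is part of Lemma~\ref{dem}. Let $\al\in\Si_i$ and $\be\in\Si_j$, where $i\ne j$.

Suppose that both $a_{i\be}$ and $a_{j\al}$ are positive. Consider the plane with coordinates $x_i,x_j$ on which the other $x_l$ and all $f_\mu$, $\mu\in\La_0$, equal~$1$. The unipotent group generated by $U_\al,U_\be$ acts on this plane with a dense orbit and fixes the origin. This is impossible, because orbits of unipotent groups in affine varieties are closed. Hence (A3) holds.

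To prove (A2) we may assume $a=a_{i\be}>0$. Then $m_\al$ does not involve~$x_j$. Let $Q$ be the product of the $U_\ga$ over all roots $\ga=b\al+c\be$ with $c\ge1$. By Lemma~\ref{gen} it is generated by the elements $u_\al(-s)u_\be(s')u_\al(s)$. Such an element changes only $x_j$, to which it adds
\[
s'^{\,q_\be}m_\be(1+s^{q_\al}f_{-q_\al\al})^a.
\]
Therefore $u\in Q$ adds to $x_j$ a sum $\sum_{l=0}^a\psi_l(u)\,m_\be f_{-lq_\al\al}$. Each $\psi_l\colon Q\to\mb G_a$ is a homomorphism of $T$-weight $lq_\al\al+q_\be\be$, and $\psi_l\ne0$ whenever $\binom al\ne0$ in~$k$.

A non-zero $\psi_l$ is non-zero on some $U_\ga$, where it is an additive monomial. So its weight is $q\ga$ with $q\in\mc P$. In other words, if $\binom al\ne0$ in $k$, then
\[
lq_\al/q_\be=b/c\quad\text{for some root $b\al+c\be$ with $c\in\mc P$.}
\]
Take $l=a$ and inspect the root systems of rank two. Either $d_{\al\be}\in E(\al,\be)$, or $p=2$, the type is $\ms G_2$ with $\be$ long, and $d_{\al\be}=3/2$. In the latter case $a=3\cdot2^e$ by \eqref{da}, so $\binom a{a/3}$ is odd. Taking $l=a/3$ gives a root proportional to $\al+2\be$, and there is none.
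\end{proof}

\section{Existence theorem}\label{s_exist}

In this section $\Up$ is an admissible triple, and $X$ is the $T$-variety attached to it by Lemma~\ref{order}(b) and~\S\,\ref{toric}.

\begin{theorem}[Existence]\label{exist}
The action of $T$ on $X$ extends to a transitive action of $B$ in which $U_\be$ acts by \eqref{act} for $\be\in\Si$ and trivially for $\be\in\Pi\setminus\Si$. Consequently $H\mapsto\Up(H)$ is a bijection between $B$-conjugacy classes of spherical subgroups contained in $B$ and admissible triples.
\end{theorem}

\subsection{}
The proof rests on the following lemma, which is a form of the well-known presentation of a Weyl module over a maximal unipotent subgroup.

\begin{lemma}\label{cocycle}
Let $\be\in\Pi$, and let $M$ be a rational $U$-module on which $U_\be$ acts trivially. Let $v\in M$ be such that $s\mapsto u_\al(s)v$ has degree at most $n_{\al\be}$ for every simple root $\al\ne\be$. Then there is an algebraic $1$-cocycle $c\colon U\to M$ with $c(u_\be(s))=sv$ and $c(U_\al)=0$ for all simple $\al\ne\be$.
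\end{lemma}

\begin{proof}
Write $P_{\Pi\setminus\{\be\}}=LQ$, $U_L=U\cap L$, and $B_L^-=B^-\cap L$. Let $Q'\subset Q$ be the product of the $U_\ga$ for which $\be$ has coefficient at least $2$ in~$\ga$. The commutator formula identifies $Q/Q'$, equivariantly for $U_L$, with the $L$-module $V=\mf q/\mf q'$. The vector $e_\be\in V$ is a $B_L^-$-eigenvector, and $U_Le_\be$ spans $V$ by Lemma~\ref{gen}. Hence $\eta\mapsto(g\mapsto\eta(ge_\be))$ embeds $V^*$ into the induced module
\[
W=\{\phi\in k[L]\mid\phi(gb)=\be(b)\phi(g)\text{ for }b\in B_L^-\}.
\]
The dimension of $W$ is given by Weyl's formula \cite[II.5.11]{Ja}. So is that of $V$, since it is independent of $k$, and over $\mb C$ the module $V$ is generated by a lowest weight vector. Thus $V^*=W$.

For $\zeta\in M^*$ define $\phi$ on the big cell $U_LB_L^-$ by $\phi(ub)=\be(b)\zeta(uv)$. We claim that $\phi$ is regular on~$L$. For a simple root $\al\ne\be$, let $P\supset B_L^-$ be the corresponding minimal parabolic subgroup of~$L$. The open subset $(U_L\cap\Ker\xi_\al)\times P$ of $L$ meets the boundary divisor of the big cell attached to~$\al$. On $P/B_L^-\simeq\mb P^1$ the relevant line bundle has degree $n_{\al\be}$, and $\phi(uu_\al(s))$ has degree at most $n_{\al\be}$ in~$s$. So $\phi$ extends to this open subset. Hence $\phi$ is regular in codimension one, and the claim follows.

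Thus $\phi\in W=V^*$ for all $\zeta$. It follows that every linear relation among the vectors $ue_\be$, $u\in U_L$, also holds among the vectors~$uv$. We obtain a $U_L$-equivariant homomorphism $c\colon Q\to V\to M$ with $c(u_\be(s))=sv$. By Lemma~\ref{gen}, $Q$ acts trivially on~$M$. Therefore $c(uu')=c(u)$, for $u\in Q$ and $u'\in U_L$, is the required cocycle.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{exist}}]
We first show that the transformations \eqref{coord} come from an action of~$U$.

\emph{Step}~1. Assume that all $d_{\al\be}$ are integers. Put $q=\max q_\al$ and $\kappa_i=\min_{\al\in\Si_i}q_\al$. Adjoin the roots $z_i=x_i^{1/\kappa_i}$ and put
\[
R_j=k[q^{-1}\La_0][z_1,\ldots,z_j].
\]
Let $\be\in\Si_j$ and $v_\be=m_\be^{1/q_\be}$. The exponent of $z_i$ in $v_\be$ is $a_{i\be}\kappa_i/q_\be$. It is an integer by \eqref{da}, and it vanishes for $i>j$. Hence $v_\be\in R_{j-1}$.

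We construct by induction a rational action of $U$ on $R_j$, trivial on $R_0$, with the following property. For $\be\in\Si_l$ with $l\le j$, pull-back by $u_\be(s)$ adds $(sv_\be)^{q_\be/\kappa_l}$ to $z_l$ and fixes the other variables; the remaining simple root subgroups act trivially.

Suppose that the action on $R_{j-1}$ is given, and let $\be\in\Si_j$. For $\al\in\Si_i$ with $i<j$, the degree of $u_\al(s)v_\be$ in $s$ is $a_{i\be}q_\al/q_\be=d_{\al\be}\le n_{\al\be}$. All other simple root subgroups act trivially on~$R_{j-1}$. Lemma~\ref{cocycle} with $v=-v_\be$ yields a cocycle $c_\be\colon U\to R_{j-1}$. Raising to a power in $\mc P$ preserves cocycles, so
\[
u\cdot z_j=z_j+\sum_{\be\in\Si_j}c_\be(u)^{q_\be/\kappa_j}
\]
extends the action to~$R_j$. Finally, the generators of $U$ preserve $k[X]\subset R_r$ and act there by~\eqref{coord}.

This step did not involve~$T$. It used only the triangular shape of the monomials $m_\be$ and the fact that the numbers $a_{i\be}q_\al/q_\be$ are integers in $[0,n_{\al\be}]$.

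\emph{Step}~2. Suppose that some components of the Dynkin diagram contain a pair with $d_{\al\be}\notin\mb Z$. Put $\varepsilon_\ga=p$ for the short simple roots $\ga$ of these components, and $\varepsilon_\ga=1$ for all other simple roots. Reverse the multiple edge in each of these components; if $p=2$ and the edge is triple, also make it double. Let $U'$ be the maximal unipotent group of the new diagram. There is a homomorphism
\[
U\to U',\qquad u_\ga(s)\mapsto u'_\ga(s^{\varepsilon_\ga})\quad(\ga\in\Pi).
\]
On a component whose multiple edge has multiplicity $p$, it comes from the special isogeny \cite[\S\,7.1]{CGP}. There remains type $\ms G_2$ with $p=2$, $\al$ long and $\be$ short. The constant in $[e_\be,e_{\al+\be}]=\pm2e_{\al+2\be}$ vanishes, and the commutator relations modulo $U_{\al+3\be}U_{2\al+3\be}$ are those of type $\ms B_2$ in characteristic~$2$. We compose this quotient map with the special isogeny of~$\ms B_2$.

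Keep the monomials $m_\ga$ and replace $q_\ga$ by $q'_\ga=pq_\ga/\varepsilon_\ga$. This multiplies $d_{\al\be}$ by $\varepsilon_\be/\varepsilon_\al$. By (A3), the only non-zero numbers affected are the fractional ones. They become integers smaller than $p$, and $p$ is the new value of $n_{\al\be}$. So Step~1 applies to~$U'$. Pulling back, we get an action of $U$ given by \eqref{coord} with $s^p$ in place of~$s$.

The Lie algebra of the kernel of this action is a $U$-submodule containing all $e_\ga$, $\ga\in\Pi$. By Lemma~\ref{gen} it equals~$\mf u$. Hence the action factors through the Frobenius map $U\to U$, $u_\ga(s)\mapsto u_\ga(s^p)$, and we obtain the action we need.

\emph{Step}~3. By \eqref{act}, the actions of $T$ and $U$ are compatible on generators, so they define an action of~$B$. The open $B$-orbit is affine. Its complement is therefore a union of $B$-stable prime divisors. The only $T$-stable prime divisors are the $\{x_j=0\}$, and each is moved by $U_\be$ for $\be\in\Si_j$. Thus the action is transitive.
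\end{proof}

\subsection{}\label{struct}
Let $F\simeq\mb A^r$ be the subvariety of $X$ given by $f_\mu=1$ for $\mu\in\La_0$, and let $o$ be its origin. We denote the stabilizer of $o$ in $B$ by $H(\Up)$.

The variety $F$ is the base fiber of a $B$-morphism $X\to T/S$, and $S$ fixes~$o$. Hence $F=Uo$ and
\[
H(\Up)=S\ltimes N,\qquad N=\{u\in U\mid x_1(uo)=\dots=x_r(uo)=0\}.
\]
The group $S$ acts linearly on $F$ with weights $\vf_i=\la_i|_S$, which are linearly independent. Note that $\mf u/\mf n$ is an $S$-submodule of~$T_oF$, and that $Q_\Si$ acts trivially on $X$ by Lemma~\ref{gen}.

If the reduced stabilizer of $x\in X$ is standardly embedded, then it contains $S(k)$. So all $x_i$ vanish at $x$, that is, $x\in To$. Therefore, for a spherical subgroup $H\subset B$, the following are equivalent: $H$ is standardly embedded; $H_\red$ is standardly embedded; $H$ is $T$-conjugate to $H(\Up(H))$.

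\begin{proposition}\label{smooth}
\textup{(a)} $H(\Up)$ is connected if and only if the order of the torsion subgroup of $\mf X(T)/\La_0$ lies in~$\mc P$.

\textup{(b)} For $p>0$, $H(\Up)$ is smooth if and only if $\mf X(T)/\La_0$ has no $p$-torsion and every class $\Si_j$ contains a root $\be$ such that the integers $q_\be$ and $a_{i\be}$, $i\ne j$, are not all divisible by~$p$.
\end{proposition}

\begin{proof}
The conditions on $\mf X(T)/\La_0$ say that $S$ is connected, respectively smooth. The cocharacter of Lemma~\ref{order}(c) for $I=\varnothing$ contracts $N/Q_\Si$ to the identity. So $N$ is connected, and (a) follows.

The group $N$ is smooth if and only if the vector fields from $\mf u$ span the tangent bundle of~$F$. Suppose that the condition in (b) fails for~$\Si_j$. Then the form $dx_j$ on $F$ is $U$-invariant and annihilates the fields $e_\ga$, $\ga\in\Pi$. By Lemma~\ref{gen} it annihilates all of $\mf u$, and $N$ is not smooth.

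Conversely, suppose that $N$ is not smooth. The group $SU$ acts on each quotient $\mb A^j$ of $F$ with coordinates $x_1,\ldots,x_j$. Take the least $j$ such that $\mf u$ does not span the tangent bundle of~$\mb A^j$. By homogeneity and minimality, the span of $\mf u$ is the kernel of a unique form $\omega=dx_j+\sum_{i<j}g_i\,dx_i$ with polynomial coefficients. By uniqueness, $\omega$ is $U$-invariant and $S(k)$-semi-invariant. Then $g_i$ has weight $\vf_j-\vf_i$, which is not the weight of a monomial. So $\omega=dx_j$. For $\be\in\Si_j$, the equality $\omega(e_\be)=0$ gives $p\mid q_\be$, and the $U_\be$-invariance of $\omega$ gives $dm_\be=0$ on~$F$. Thus the condition fails for~$\Si_j$.
\end{proof}

We call $\Up$ \emph{connected} or \emph{smooth} when $H(\Up)$ is so.

\section{Conjugacy and normalizers}\label{s_conj}

\subsection{}
For $J\subset\Si$ let $\Up^J$ be obtained from $\Up$ by replacing $\rho_\al$ with $\al^\vee|_\La-\rho_\al$ for every $\al\in J$.

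\begin{dfn}
Two admissible triples $\Up,\Up'$ are \emph{equivalent} if $\Up'=\Up^J$ for some~$J$. A root $\al\in\Si$ is \emph{regular} for $\Up$ if $q_\al=1$ and $\rho_\be(\al)=0$ for all $\be\in\Si\setminus\{\al\}$.
\end{dfn}

Thus an equivalence class is recorded by $\La$, $\Si$, and the unordered pairs $\{\rho_\al,\al^\vee|_\La-\rho_\al\}$.

\begin{theorem}\label{conj}
Let $H,H'\subset B$ be standardly embedded spherical subgroups with triples $\Up,\Up'$.

\textup{(a)} $H$ and $H'$ are conjugate in $G$ if and only if $\Up$ and $\Up'$ are equivalent.

\textup{(b)} If $gHg^{-1}=H'$, then there are distinct roots $\ga_1,\ldots,\ga_l\in\Si$ such that $\Up'=\Up^{\{\ga_1,\ldots,\ga_l\}}$ and $g\in Tw_{\ga_l}\cdots w_{\ga_1}H(k)$.
\end{theorem}

We need three lemmas.

\begin{lemma}\label{source}
Suppose that $\Up$ and $\Up'=\Up^J$ are admissible. Then every $\al\in J$ has $q_\al=1$ and forms a class by itself in both triples. If $J\ne\varnothing$, then $J$ contains a root regular for~$\Up$.
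\end{lemma}

\begin{proof}
Let $\al\in J$. Evaluating $\rho_\al+\rho'_\al=\al^\vee$ at $q_\al\al$ gives $q_\al=1$. If $\rho_\be=\rho_\al$ with $\be\ne\al$, then $\rho_\al(\be)>0$. Hence $\rho'_\al(\be)<-n_{\al\be}$, contrary to (A2). The same argument applies to~$\Up'$.

Now choose $\al\in J\cap\Si_j$ with $j$ minimal, and suppose that $\rho_\be(\al)\ne0$ for some $\be\ne\al$. Then $\be$ is adjacent to $\al$ and lies in an earlier class, so $\be\notin J$. Thus $\rho'_\be(\al)=\rho_\be(\al)<0$. Condition (A3) for both triples gives $\rho_\al(\be)=\rho'_\al(\be)=0$. But the sum of these numbers is $-n_{\al\be}\ne0$.
\end{proof}

Put $Y=G/H$. For every $G$-morphism $\pi\colon Y\to G/B$, the fiber $X_\pi=\pi^{-1}(eB)$ is a homogeneous $B$-variety and $Y=G\times^BX_\pi$. Let $\Up_\pi=(\La,\Si,\rho)$ be the triple of~$X_\pi$. Using the open subset $U^-\times X_\pi$, extend the $f_\la$ to $U^-$-invariant rational functions on~$Y$. Up to scalars, these are all the $B^-$-semi-invariants in $k(Y)$. In particular, $\La$ does not depend on~$\pi$.

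A \emph{color} is a $B^-$-stable prime divisor of~$Y$. Its \emph{valuation} is the form on $\La$ given by the order of $f_\la$ along it. A simple root $\al$ \emph{moves} a color if the color is not $U_\al$-stable. Let $D_\al(\pi)$ be the preimage of the Schubert divisor $\overline{B^-w_\al B}/B$. For $\al\in\Si_j$ let $D^+_\al(\pi)$ be the closure of $U^-\times\{x_j=0\}$. These are all the colors.

The relation between the two valuations in the next lemma is a special case of one in \cite[\S\,2]{Kn2}.

\begin{lemma}\label{colors}
\textup{(a)} A simple root $\al\notin\Si$ moves only $D_\al(\pi)$. A root $\al\in\Si$ moves exactly the two colors $D^+_\al(\pi)$ and $D_\al(\pi)$, whose valuations are $\rho_\al$ and $\al^\vee-q_\al\rho_\al$, respectively.

\textup{(b)} The divisors $D_\al(\pi)$, $\al\in\Pi$, determine~$\pi$.
\end{lemma}

\begin{proof}
(a) The root $\al$ moves $D_\be(\pi)$ exactly when $\be=\al$. The set $B^-U_\al$ is dense in the group it generates, so the closure of $U^-\times\{x_j=0\}$ is $U_\al$-stable if and only if $\{x_j=0\}$ is. It remains to find the valuation of $D_\al(\pi)$. We have $u_\al(s)w_\al=u_{-\al}(s^{-1})\al^\vee(s)u_\al(-s^{-1})$. By \eqref{act}, for $x\in X_\pi$,
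\begin{equation}\label{chart}
f_\la(u_\al(s)w_\al x)=s^{\langle\la,\al^\vee\rangle-q_\al\rho_\al(\la)}f_\la(x)\bigl(s^{q_\al}-f_{-q_\al\al}(x)\bigr)^{\rho_\al(\la)}.
\end{equation}
The open set $w_\al U^-X_\pi$ is the product $(U^-\cap w_\al U^-w_\al^{-1})\times U_\al\times w_\al X_\pi$, and $D_\al(\pi)$ is given there by $s=0$. The assertion follows.

(b) If $\pi(y)=hB$, then $\{g\mid gy\notin\bigcup_\al D_\al(\pi)\}=B^-Bh^{-1}$. The stabilizer of this set under right translations is $hBh^{-1}$.
\end{proof}

The following operation is the elementary transformation of \cite[\S\,5]{Av1}.

\begin{lemma}\label{flip}
Let $\al$ be regular for $\Up_\pi$, and let $y\in X_\pi$ have standardly embedded stabilizer. Then the stabilizer of $w_\al y$ is standardly embedded in~$B$. The $G$-morphism $\pi'$ with $\pi'(w_\al y)=eB$ satisfies $D_\al(\pi')=D^+_\al(\pi)$, $D_\be(\pi')=D_\be(\pi)$ for $\be\ne\al$, and $\Up_{\pi'}=\Up_\pi^{\{\al\}}$.
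\end{lemma}

\begin{proof}
The function $f_\al$ is regular on $X_\pi$ and vanishes at~$y$. By \eqref{act}, $f_\al(uy)=\xi_\al(u)$ for $u\in U$. So the stabilizer of $y$ lies in $T\cdot\Ker\xi_\al$, and $w_\al$ normalizes both factors. This proves the first assertion.

The maps $\pi,\pi'$ have the same composite with $G/B\to G/P_{\{\al\}}$. Hence $D_\be(\pi')=D_\be(\pi)$ for $\be\ne\al$. The point $w_\al y$ lies in $D_\al(\pi)$ but not in $D_\al(\pi')$. Now apply Lemma~\ref{colors}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{conj}}]
If $\Up'=\Up^J$, then Lemmas~\ref{source} and~\ref{flip} let us remove the roots from $J$ one at a time by conjugating~$H$. Once $J$ is empty, Theorem~\ref{unique} applies.

Conversely, let $gHg^{-1}=H'$ and $y=eH$. Define $\pi,\pi'$ by $\pi(y)=\pi'(gy)=eB$, and put $J=\{\al\mid D_\al(\pi)\ne D_\al(\pi')\}$. By Lemma~\ref{colors}(a) we have $\Si'=\Si\supset J$, $\rho'_\al=\rho_\al$ for $\al\notin J$, and $\rho'_\al=\al^\vee-q_\al\rho_\al$ for $\al\in J$. Evaluating the last equality at $q_\al\al$ gives $q_\al=1$. So $\Up'=\Up^J$.

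Apply Lemmas~\ref{source} and~\ref{flip} to the roots of $J$ in turn. By Lemma~\ref{colors}(b) we arrive at~$\pi'$. Thus $w_{\ga_l}\cdots w_{\ga_1}y$ and $gy$ both lie in $X_{\pi'}$ and have standardly embedded stabilizers. By \S\,\ref{struct} they lie in the same $T$-orbit.
\end{proof}

\subsection{}
We turn to normalizers; for $k=\mb C$ compare \cite{Av2}. Put $\Si^*=\{\al\in\Si\mid2\rho_\al=\al^\vee|_\La\}$. The subsets of $\Si^*$ form a group under symmetric difference. Let $A(\Up)$ be the group of pairs $(\chi,J)$, where $\chi\in\Hom(\La,k^\times)$ and $J\subset\Si^*$, such that
\[
\chi(q_\al\al)=-1\ \text{ for }\al\in J,\qquad \chi(q_\al\al)=1\ \text{ for }\al\in\Si\setminus J.
\]
This commutative group depends only on the equivalence class of~$\Up$. For $p\ne2$ the set $J$ is determined by~$\chi$.

For $\phi\in\Aut_G(Y)$, define $\chi_\phi$ by $f_\la\circ\phi=\chi_\phi(\la)f_\la$. Let $J_\phi$ be the set of $\al\in\Si$ such that $\phi$ interchanges the two colors moved by~$\al$. Neither definition depends on~$\pi$.

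\begin{theorem}\label{norm}
For $H=H(\Up)$, the map $\phi\mapsto(\chi_\phi,J_\phi)$ is an isomorphism of $\Aut_G(Y)\simeq N_G(H)(k)/H(k)$ onto $A(\Up)$.
\end{theorem}

\begin{proof}
If $\al\in J_\phi$, the two colors moved by $\al$ have equal valuations. This gives $q_\al=1$ and $\al\in\Si^*$. The map $\phi\mapsto(\chi_\phi,J_\phi)$ is clearly a homomorphism.

Let $\pi\colon Y\to G/B$ be the natural map and $X=X_\pi$. By Lemma~\ref{colors}(b), the automorphisms with $J_\phi=\varnothing$ are those with $\pi\phi=\pi$, that is, the $B$-automorphisms of~$X$. The $T$-automorphisms of $X$ correspond to the characters $\chi$ of~$\La$. By \eqref{act}, such an automorphism commutes with $U$ if and only if $(\chi,\varnothing)\in A(\Up)$. It therefore suffices to find, for each $\al\in\Si^*$, an automorphism $\phi$ with $J_\phi=\{\al\}$ and $(\chi_\phi,J_\phi)\in A(\Up)$.

Since $\Up^{\{\al\}}=\Up$, the root $\al$ is regular by Lemma~\ref{source}. Let $\pi'$ be as in Lemma~\ref{flip}, with $y=o$. Theorem~\ref{unique} gives a $B$-isomorphism $X\to X_{\pi'}$. It extends to $\phi\in\Aut_G(Y)$ with $J_\phi=\{\al\}$.

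For $x\in X$ we have $f_\al(u_\al(s)\phi(x))=\chi_\phi(\al)(f_\al(x)+s)$. On the other hand, \eqref{chart} gives $f_\al(u_\al(s)w_\al o)=-s$. Taking $\phi(x)=w_\al o$, we get $\chi_\phi(\al)=-1$.

Let $\be\in\Si\setminus\{\al\}$. The group $U_\be$ commutes with $U_{-\al}$, and the $f_\la$ are $U_{-\al}$-invariant. So \eqref{act} holds on $U_{-\al}X$, and hence on its closure $P_{\{\al\}}X$, as an identity of rational functions. This closure contains $X_{\pi'}$, at whose general point all $f_\la$ are invertible. Comparing \eqref{act} on $X$ and on $X_{\pi'}$ gives $\chi_\phi(q_\be\be)=1$.
\end{proof}

\section{Classification of all solvable spherical subgroups}\label{s_all}

A connected solvable subgroup that is not smooth need not lie in a Borel subgroup. We first construct such subgroups for $p=3$. Then we prove that there are no other spherical ones for $p\ne2$.

\subsection{}\label{exotic}
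In this subsection $p=3$. Let $C=\{\al,\be\}\subset\Pi$ be a subdiagram of type $\ms A_2$, and let $\Gamma$ be the set of simple roots outside $C$ adjacent to a root of~$C$. Each $\ga\in\Gamma$ is adjacent to exactly one of $\al,\be$. The component containing $C$ is not of type $\ms G_2$, so its structure constants $\pm1,\pm2$ are non-zero in~$k$. Hence $\mf j=\mf q_{\Pi\setminus\Gamma}$ is the ideal of $\mf u$ generated by the $e_\ga$, $\ga\in\Gamma$.

Put $v_C=e_{-\al}+e_{-\be}$. Let $u$ be a point of $U$ with values in any $k$-algebra, and put $a=\xi_\al(u)$, $b=\xi_\be(u)$. Since $C$ is a component of $\Pi\setminus\Gamma$, a multiplication of $3\times3$ matrices gives, for some $c$,
\begin{equation}\label{matrix}
\Ad(u)v_C\equiv v_C+ah_\al+bh_\be+(c-a^2)e_\al+(ab-b^2-c)e_\be
\end{equation}
modulo $ke_{\al+\be}+\mf j$. The coefficients of $e_\al$ and $e_\be$ add up to $-(a+b)^2$.

\begin{dfn}
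A subdiagram $C=\{\al,\be\}\subset\Si$ of type $\ms A_2$ is an \emph{exotic pair} of an admissible triple $\Up$ if $p=3$ and

(E1) $q_\al=q_\be=1$ and $\rho_\al=\rho_\be$;

(E2) $\rho_\ga(\al)=\rho_\ga(\be)=0$ for all $\ga\in\Si\setminus C$;

(E3) $\langle\la,\al^\vee-\be^\vee\rangle\in3\mb Z$ for all $\la\in\La$.
\end{dfn}

An exotic pair is a class of $\Up$, and (E3) forces $3\mid q_\ga$ for $\ga\in\Gamma\cap\Si$. Hence distinct exotic pairs are orthogonal. If $\Up^J$ is admissible, then $J$ is orthogonal to every exotic pair by Lemma~\ref{source}. So equivalent triples have the same exotic pairs.

\begin{proposition}\label{construct}
Let $K=H(\Up)$, and let $\mc C$ be a set of exotic pairs of~$\Up$. Then $\mf m=\mf k\oplus\bigoplus_{C\in\mc C}kv_C$ is a $K$-stable restricted subalgebra. If $M\subset G_1$ is the corresponding subgroup, then $H=MK$ is solvable, $\mf h=\mf m$, $H\cap B=K$, and $H_\red=K_\red$.
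\end{proposition}

\begin{proof}
Write $K=SN$, and let $C=\{\al,\be\}=\Si_j$ belong to~$\mc C$. On $F$, both $u_\al(s)$ and $u_\be(s)$ act by $x_j\mapsto x_j+s$. Hence $\xi_\al+\xi_\be$ vanishes on $N$, and $e_\al-e_\be$ and $e_{\al+\be}$ lie in~$\mf n$. The vectors $e_\ga$, $\ga\in\Gamma$, act trivially on $X$, so $\mf j\subset\mf n$. By (E3), $h_\al-h_\be\in\mf s$. Now \eqref{matrix} shows that $N$ fixes $v_C$ modulo~$\mf k$. Since $\al-\be\in\La_0$, the line $kv_C$ is $S$-stable. Thus $\mf m$ is $K$-stable. The $v_C$ commute with each other and $v_C^{[3]}=0$, so $\mf m$ is a restricted subalgebra.

We have $H\cap B=(M\cap B)K=K$, $H\cap G_1=M(K\cap G_1)=M$, and $H(k)=K(k)$.

Let $I$ be the union of the pairs in~$\mc C$. Then $H\subset P_I$, and the homomorphism $P_I\to\prod_{C\in\mc C}\PGL_3$ has solvable kernel. In the factor attached to $C$, consider the matrix $y=E_{12}-E_{23}$. The image of $N$ commutes with $y$, the image of $S$ rescales it, and $[y,E_{21}+E_{32}]$ is scalar. So the image of $H$ consists of classes of matrices $g$ with $gyg^{-1}=ay+b$ for scalars $a,b$. These matrices form a solvable group: it maps to the affine group of the line, and the kernel is the commutative centralizer of~$y$.
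\end{proof}

We denote this subgroup by $H(\Up,\mc C)$. For every $p$ we put $H(\Up,\varnothing)=H(\Up)$.

\begin{proposition}\label{transport}
An element $g\in G(k)$ conjugates $H(\Up,\mc C)$ to $H(\Up',\mc C')$ if and only if $\mc C=\mc C'$ and $g$ conjugates $H(\Up)$ to $H(\Up')$.
\end{proposition}

\begin{proof}
We use the notation $H,K,I$ and $H',K',I'$ as above. For $\al\in\Pi$ we have $\al\in I$ if and only if $H\not\subset P_{\Pi\setminus\{\al\}}$. Moreover, $K=H\cap P_{\Pi\setminus I}$.

Suppose that $gHg^{-1}=H'$, and apply Theorem~\ref{conj}(b) and Lemma~\ref{source} to $K_\red$ and~$K'_\red$. We get $g\in P_J$, where each root of $J$ forms a class by itself for both of these subgroups. The subgroups $K$ and $K_\red$ have the same classes, since the classes only record which $T$-stable divisor each $U_\al$ moves. So $J$ is disjoint from $I\cup I'$. The two observations above now give $I=I'$, hence $\mc C=\mc C'$, and $gKg^{-1}=K'$.

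Conversely, let $\mc C=\mc C'$ and $gKg^{-1}=K'$. By Theorem~\ref{conj}(b) we may assume that $g=tw_{\ga_l}\cdots w_{\ga_1}$ with $t\in T$. The roots $\ga_i$ are orthogonal to each $C=\{\al,\be\}\in\mc C$, so the $w_{\ga_i}$ fix $e_{\pm\al}$ and $e_{\pm\be}$. Then $\Ad(t)(e_\al-e_\be)\in\mf n'$, which forces $\al(t)=\be(t)$. Thus $g$ preserves each line $kv_C$, and $gHg^{-1}=H'$.
\end{proof}

In particular, $H(\Up,\mc C)$ lies in a Borel subgroup only if $\mc C=\varnothing$.

\subsection{}
The goal of this subsection is the following theorem.

\begin{theorem}\label{odd}
Let $p\ge3$. Every connected solvable spherical subgroup $H\subset G$ is conjugate to some $H(\Up,\mc C)$. In particular, for $p\ge5$ it lies in a Borel subgroup.
\end{theorem}

The Lie algebra $\mf h$ is solvable, whereas $\mf{sl}_2$ is perfect because $p\ne2$. The group $H_\red$ is smooth, connected, and solvable, so we may assume $H_\red\subset B$. Let $\Si$ be its set of simple roots as in \S\,\ref{s_unique}. Then $Q_\Si\subset H$.

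\begin{lemma}\label{levi}
We have $H\subset P_\Si$.
\end{lemma}

\begin{proof}
We first show that a solvable subalgebra $\mf a\supset\mf q_\Si$ lies in~$\mf p_\Si$. Grade $\mf g$ by a cocharacter that takes distinct non-zero values on the roots, and whose values on the roots outside $\mf p_\Si$ are smaller than all its weights on~$\mf p_\Si$. The lowest homogeneous components of the elements of $\mf a$ span a solvable subalgebra containing~$\mf q_\Si$. If $\mf a\not\subset\mf p_\Si$, this subalgebra contains some $e_{-\ga}$ with $e_\ga\in\mf q_\Si$, which is impossible.

In particular, $\mf q_\Si\subset\mf h\subset\mf p_\Si$. Let $\widetilde H\supset H$ be the scheme-theoretic stabilizer of $\mf h$ in~$G$, and choose $\theta$ with $P(\theta)=P_\Si$. As $\theta$ acts trivially on $\mf p_\Si/\mf q_\Si$, its image lies in~$\widetilde H$. For $v$ in the Lie algebra of $\widetilde H$, the subalgebra $\mf h+kv$ is solvable, so $v\in\mf p_\Si$. By \S\,\ref{facts}, $H\subset\widetilde H^0\subset P_\Si$.
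\end{proof}

Thus $H=(H\cap L_\Si)Q_\Si$. Admissibility and the notion of an exotic pair are the same for $G$ and $L_\Si$, and the subgroup $H(\Up,\mc C)$ of $G$ is the preimage in $P_\Si$ of the corresponding subgroup of~$L_\Si$. So from now on we assume $\Si=\Pi$.

After a conjugation in $B$, the subgroup $K=H\cap B=SN$ is standardly embedded. Put $\Up=\Up(K)$. By Lemma~\ref{order}(c), $S$ has a cocharacter positive on~$\Pi$. Put $H^-=H\cap U^-$. Since $H(k)\subset B$, \eqref{dyn} gives
\[
H=H^-K,\qquad\mf h=\mf h^-\oplus\mf s\oplus\mf n.
\]
No root is trivial on $S$, and each $S$-weight space of $\mf g$ lies in $\mf u^-$, $\mf t$, or~$\mf u$. The \emph{support} of a vector $v=\sum c_\be e_{-\be}\in\mf u^-$ is the set $\{\be\in\Delta_+\mid c_\be\ne0\}$.

\begin{lemma}\label{weight}
Let $v\in\mf h^-$ be a non-zero vector of $S$-weight $-\mu$ with support~$C$. Then $\mu$ is one of the weights $\vf_i$, and one of the following holds:

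\textup{(1)} $C=\{\be\}$, and the projection of $\mf h$ to $ke_\be$ is zero;

\textup{(2)} $p=3$, $C=\{\be,\be'\}$ consists of two roots of equal length at the angle $2\pi/3$, and the projection of $\mf h$ to $ke_\be\oplus ke_{\be'}$ is the line $c_\be y_\be+c_{\be'}y_{\be'}=0$.
\end{lemma}

\begin{proof}
Let $y=\sum y_\ga e_\ga\in\mf n$ have weight~$\mu$. Then $h=[y,v]$ has weight zero, so $h=\sum_{\be\in C}c_\be y_\be h_\be\in\mf s$. We have $[h,y]=d\mu(h)y$ and $[h,v]=-d\mu(h)v$. Solvability forces $d\mu(h)=0$, that is,
\[
\sum_{\be\in C}\langle\be',\be^\vee\rangle c_\be y_\be=0\qquad(\be'\in C).
\]
By \S\,\ref{struct}, the weight space $\mf n_\mu$ has codimension at most one in $\mf u_\mu$, and the two coincide unless $\mu$ is some~$\vf_i$. The matrix $(\langle\be',\be^\vee\rangle)$ is non-zero over~$k$. Hence it has rank one, $\mu$ is some $\vf_i$, and the displayed equations define~$\mf n_\mu$.

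The principal $2\times2$ minors of this matrix lie in $\{1,2,3,4\}$. So $|C|\ge2$ is possible only if $p=3$ and all these minors equal~$3$. The difference of two roots of $C$ is trivial on $S$, hence is not a root. Thus any two roots of $C$ have equal length and angle $2\pi/3$. Three such roots would have sum zero, so $|C|\le2$.
\end{proof}

Call a root \emph{exceptional} if $p=3$ and it is the sum of the two simple roots of a component of type~$\ms G_2$. Such a root cannot occur in case~(2): its partner would be the short simple root, and their difference is a root.

\begin{lemma}\label{descent}
Let $v$ be as in Lemma~\textup{\ref{weight}}, and let $\be\in C$ be neither simple nor exceptional. Then $e_{-\ga}\in\mf h$ for some positive root $\ga$ of height smaller than that of~$\be$.
\end{lemma}

\begin{proof}
Write $\be=\ga+\de$ with $\ga,\de\in\Delta_+$ so that $[e_\ga,e_{-\be}]$ and $[e_\de,e_{-\be}]$ are non-zero. Any decomposition will do, unless $p=3$ and $\be$ is a short root of~$\ms G_2$. In that case we write $\be$ as a sum of two short positive roots, which is possible because $\be$ is not exceptional.

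The weights $\vf_i$ are linearly independent, and $\be|_S$ is one of them. So one of $\ga|_S$, $\de|_S$, say the latter, is not among them. Then $e_\de\in\mf n$, and $[e_\de,v]\in\mf h^-$ is a weight vector whose support contains~$\ga$. It remains to see that this support is~$\{\ga\}$.

Otherwise $C=\{\be,\be'\}$ and the support is $\{\be-\de,\be'-\de\}$. Both pairs are as in Lemma~\ref{weight}(2) and have the same difference, so all four roots have the same length. This gives $\langle\be,\de^\vee\rangle=\langle\be',\de^\vee\rangle=1$. In particular, $\de$ is not shorter than $\be$, which has the same length as $\be+\be'$. Now $\langle\be+\be',\de^\vee\rangle=2$ forces $\de=\be+\be'$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{odd}}]
We shall use twice that a homomorphism $\xi\colon N\to\mb G_a$ with $\xi^2=0$ in $k[N]$ is zero. Indeed, comultiplication gives $2\,\xi\otimes\xi=0$.

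\emph{Step}~1. Consider the $N_G(T)$-conjugates of $H$ whose reduced subgroup lies in~$B$. By \S\,\ref{struct} and Theorem~\ref{conj}, all of them satisfy our standing assumptions. Replace $H$ by one for which $\dim(\mf h\cap\mf b)$ is maximal. We claim that $\mf h$ contains no $e_{-\be}$ with $\be\in\Delta_+$.

Suppose that $e_{-\al}\in\mf h$ with $\al$ simple. The coefficient of $e_\al$ in $\Ad(u)e_{-\al}$ is $-\xi_\al(u)^2$. By Lemma~\ref{weight}(1), $\xi_\al$ vanishes on~$N$. Then $w_\al Kw_\al^{-1}\subset B$, and conjugation by $w_\al$ increases $\dim(\mf h\cap\mf b)$, a contradiction.

Suppose next that $e_{-\be}\in\mf h$ with $\be=\al+\ga$ exceptional, where $\al$ is short and $\ga$ is long. Modulo $\mf b$ we have $\Ad(u)e_{-\be}\equiv e_{-\be}\pm\xi_\ga(u)e_{-\al}$ for $u\in U$. Since $e_{-\al}\notin\mf h$, the function $\xi_\ga$ vanishes on~$N$. So $w_\ga Hw_\ga^{-1}$ is another maximizing conjugate. Its Lie algebra contains $e_{-\al}$, which we have just excluded.

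The claim now follows from Lemma~\ref{descent} by induction on the height. Applying Lemmas~\ref{weight} and~\ref{descent} again, we see that the support of every non-zero weight vector in $\mf h^-$ is a pair of simple roots of type $\ms A_2$, and that such vectors exist only for $p=3$. If $\mf h^-=0$, then $H=K$ by \S\,\ref{facts}. This settles the case $p\ge5$.

\emph{Step}~2. Let $p=3$, and let $C=\{\al,\be\}$ be such a support. We show that $C$ is exotic. Conjugating by $T$, we may assume $v_C\in\mf h$. By Lemma~\ref{weight}(2) and \eqref{matrix}, $(\xi_\al+\xi_\be)^2$ vanishes on $N$, and hence so does $\xi_\al+\xi_\be$. Also $\al|_S=\be|_S$. Therefore the function $tu\mapsto\al(t)(\xi_\al(u)+\xi_\be(u))$ on $B$ descends to $X=B/K$.

This function is a multiple of~$f_\al$. So $\al\in\La$, and $f_\al$ is regular on~$X$. Among the simple root subgroups, exactly $U_\al$ and $U_\be$ do not fix~$f_\al$. By \eqref{act}, $\rho_\be(\al)>0$ and $\rho_\ga(\al)=0$ for $\ga\notin C$. The same holds with $\al$ and $\be$ interchanged. This proves (E1) and~(E2).

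No simple root is adjacent to both $\al$ and $\be$, so (A2) gives $\rho_\al(\ga)=0$ for $\ga\notin C$. By \eqref{coord}, the groups $U_\al,U_\be$ commute on $X$ with all other simple root subgroups. Hence $e_\de\in\mf n$ whenever $\Supp\de$ meets both $C$ and $\Pi\setminus C$, because $e_\de$ is a multiple of an iterated bracket of simple root vectors.

Let $\ga\in\Gamma$ be adjacent to $\al$, say, and let $\de\in\Delta_+$ satisfy $\ga\in\Supp\de$. If $\Supp\de$ meets $C$, then $e_\de\in\mf n$. If not, then $\de+\al$ is a root, $e_{\de+\al}\in\mf n$, and $[v_C,e_{\de+\al}]$ is a non-zero multiple of~$e_\de$. So again $e_\de\in\mf n$. Thus $\mf n$ contains the $B$-stable subspace $\mf q_{\Pi\setminus\{\ga\}}$, which consequently acts trivially on~$X$. This means that $3\mid q_\ga$.

It follows that $\al^\vee-\be^\vee$ is divisible by $3$ on $q_\ga\ga$ for every $\ga\in\Pi$. By the proof of Lemma~\ref{weight}, $h_\al-h_\be\in\mf s$, so it is also divisible by $3$ on~$\La_0$. Lemma~\ref{order}(b) gives~(E3).

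\emph{Step}~3. Let $\mc C$ be the set of supports that occur, and let $I$ be their union. Conjugate by $T$ so that $K=H(\Up)$. For $C=\{\al,\be\}\in\mc C$ we then have $e_\al-e_\be\in\mf n$. By Lemma~\ref{weight}(2), a weight vector in $\mf h^-$ with support $C$ is proportional to~$v_C$. So $\mf h=\mf k\oplus\bigoplus kv_C$, and it remains to prove $H^-\subset G_1$.

Lemma~\ref{order}(c) provides a cocharacter $\theta$ of $S$ with $P(\theta)=P_I$. Since $\mf h\subset\mf p_I$, we get $H\subset P_I$. Thus $H^-$ lies in the product of the groups $U^-\cap L_C$, $C\in\mc C$. Write the $C$-component of a scheme-valued point $u$ of $H^-$ as a lower unitriangular matrix with entries $u_{21}=a$, $u_{32}=b$, $u_{31}=c$. The vector $\Ad(u)e_{\al+\be}$ belongs to~$\mf h$. Up to sign, it is given by the matrix
\[
z=(1,a,c)^{\mathrm t}\,(ab-c,\,-b,\,1).
\]
Our description of $\mf h$ gives $z_{12}+z_{23}=0$, $z_{21}=z_{32}$, and $z_{31}=0$. These equations say that $a=b$, $a^3=0$, and $c^2=a^2c$. Hence $c^3=a^4c=0$. So $H^-\subset G_1$, and $H=(H\cap G_1)K=H(\Up,\mc C)$.
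\end{proof}

\subsection{}
We can now state the classification. A \emph{solvable datum} $([\Up],\mc C,\Phi)$ consists of
\begin{itemize}
\item an equivalence class $[\Up]$ of connected admissible triples;
\item a set $\mc C$ of exotic pairs of $\Up$, necessarily empty if $p\ne3$;
\item a finite subgroup $\Phi$ of the abstract group $A(\Up)$.
\end{itemize}
By Proposition~\ref{transport}, the subgroups $H(\Up,\mc C)$ and $H(\Up)$ have the same normalizer in $G(k)$. They also have the same $k$-points. So Theorem~\ref{norm} identifies the elements of $\Phi$ with cosets of $H(\Up,\mc C)$. Let $H(\Up,\mc C,\Phi)$ be the union of these cosets.

\begin{theorem}[Classification]\label{main}
The assignment $([\Up],\mc C,\Phi)\mapsto H(\Up,\mc C,\Phi)$ is an injection from the set of solvable data to the set of conjugacy classes of solvable spherical subgroups of~$G$.

\textup{(a)} If $p\ne2$, it is a bijection.

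\textup{(b)} If $p=2$, its image consists of the classes of subgroups whose identity component lies in a Borel subgroup.

\textup{(c)} For every $p$, the classes of smooth solvable spherical subgroups correspond bijectively to the data with $\mc C=\varnothing$ and $\Up$ smooth.

The connected subgroups are those with trivial~$\Phi$.
\end{theorem}

\begin{proof}
A subgroup is spherical, or smooth, if and only if its identity component is. By Theorems~\ref{exist} and~\ref{conj} and Proposition~\ref{transport}, the pairs $([\Up],\mc C)$ parametrize the conjugacy classes of the connected subgroups $H(\Up,\mc C)$. Those with $\mc C=\varnothing$ are exactly the connected spherical subgroups lying in a Borel subgroup. They include all smooth connected solvable spherical subgroups, and hence all connected ones if $p=0$. For $\mc C\ne\varnothing$ the subgroup is not smooth. For $p\ge3$, Theorem~\ref{odd} shows that no connected solvable spherical subgroup is missing.

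The subgroups with a given identity component $H=H(\Up,\mc C)$ correspond to the finite subgroups of $N_G(H)(k)/H(k)\simeq A(\Up)$. This group is commutative. Hence all these subgroups are solvable, and no two of them are conjugate. The isomorphism of Theorem~\ref{norm} is defined intrinsically on $G/H(\Up)$, so $\Phi$ does not depend on the representative~$\Up$.
\end{proof}

\section{Examples}\label{s_ex}

\subsection{}
Let $G$ be simple of rank two, with $\Pi=\{\al,\be\}$ and $\be$ not longer than~$\al$. We list the smooth connected subgroups with $\Si=\Pi$.

If $\rho_\al=\rho_\be$, then $N$ is given by $\xi_\al^{q_\al}+\xi_\be^{q_\be}=0$, where $\min(q_\al,q_\be)=1$, and $S$ is the one-dimensional torus killed by $q_\al\al-q_\be\be$. There is one conjugacy class for each such pair $(q_\al,q_\be)$. For $\SL_3$ these are Knop's examples and their images under the diagram automorphism.

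If $\rho_\al\ne\rho_\be$, then $S=T$. Integer values of $(d_{\al\be},d_{\be\al})$ give one class in type $\ms A_2$ and two classes in each of the types $\ms B_2$, $\ms G_2$. For $p=0$ the totals are thus $2,3,3$, in agreement with \cite[\S\,7]{Av1}.

Fractional values give exactly one more class in each of the cases $(\ms B_2,p=2)$, $(\ms G_2,p=2)$, $(\ms G_2,p=3)$; in the last case the values $1/3$ and $2/3$ give equivalent triples. The action on $X=\mb A^2$ is
\[
u_\al(s)\colon x_1\mapsto x_1+s,\qquad u_\be(s)\colon x_2\mapsto x_2+s^px_1.
\]
The subgroup is the product of $T$ and all $U_\ga$ with $\ga\in\Delta_+\setminus\{\al,\al+p\be\}$. This set of roots is not closed, so it does not define a subgroup over~$\mb C$. In the case $(\ms G_2,p=2)$ there is not even a special isogeny of $G$ to account for it.

\subsection{}
Let $p=3$ and $G=\SL_3$. Take $\La=\mb Z\al+\mb Z\be$, $\Si=\Pi$, and let $\rho_\al=\rho_\be$ be equal to $1$ on both simple roots. This triple is connected, and $\Pi$ is an exotic pair. The subgroup $H(\Up,\{\Pi\})$ is connected, solvable, and spherical, but lies in no Borel subgroup. Hence the bound $p\ge5$ in Theorem~\ref{odd} is sharp.

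\subsection{}
Finally, let $p=2$ and $G=(\SL_2)^n$. The following construction extends to higher rank the phenomenon of non-standard horospherical subgroups of $\SL_2$ found in \cite{Kn1}.

For any linear subspace $W\subset\mf u^-$, the space $\mf b\oplus W$ is a $U$-stable restricted subalgebra. Indeed, all brackets and all $[2]$-powers lie in $\mf t$, and $U$ acts trivially on $\mf g/\mf b$. Let $M_W\subset G_1$ be the corresponding subgroup and put $H_W=M_WU$. This subgroup is connected and spherical, with Lie algebra $\mf b\oplus W$. It is solvable because $G_1$ is.

An element conjugating $H_W$ to $H_{W'}$ normalizes their common reduced subgroup~$U$. So it lies in $B$ and acts on $\mf g/\mf b$ through~$T$. Hence the conjugacy classes of the subgroups $H_W$ are the $T$-orbits in the Grassmannians of~$\mf u^-$. For $n=4$ and $\dim W=2$, the Grassmannian has dimension $4$, while the orbits have dimension at most~$3$. Thus for $p=2$ the conjugacy classes of solvable spherical subgroups have moduli, and the hypothesis $p\ne2$ in Theorem~\ref{main}(a) cannot be removed.

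\end{document}
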